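# A short proof of the Sidorenko and forcing theorem for nearly regular tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Krnc, Kučerák, Lidický and Volec determined the tournaments that have the Sidorenko property in nearly regular tournaments. They also showed that the non-transitive ones, other than the cyclic triangle, force quasirandomness in this setting. We give a short, self-contained proof of the full theorem, working directly with finite tournaments. The lower bound comes from one elementary lemma, which handles both the edges inside the parts and the edges between them.

## 1. Introduction

For an oriented graph $F$ with $e(F)$ edges and a tournament $T$, let $t(F,T)$ be the probability that a uniformly random map $V(F)\to V(T)$ is a homomorphism. Consider a sequence of tournaments $T_n$ of orders $N_n\to\infty$.

- The sequence is *nearly regular* if all but $o(N_n)$ vertices of $T_n$ have out-degree $N_n/2+o(N_n)$.
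- The sequence is *quasirandom* if $t(F,T_n)\to2^{-e(F)}$ for every tournament $F$.

For positive integers $a,b,c$, let $C[a,b,c]$ be the oriented graph with three parts $A,B,C$ of sizes $a,b,c$ and all edges from $A$ to $B$, from $B$ to $C$ and from $C$ to $A$. Adding a transitive tournament on each part gives the tournament $T[a,b,c]$.

**Theorem** (Král', Krnc, Kučerák, Lidický and Volec [1, Theorem 1]).

1. *A non-transitive tournament $H$ satisfies $\liminf t(H,T_n)\ge 2^{-e(H)}$ for every nearly regular sequence if and only if $H\cong T[a,b,c]$ for some $a,b,c\ge1$.*
2. *Let $H=T[a,b,c]$. Unless $a=b=c=1$, every nearly regular sequence with $t(H,T_n)\to2^{-e(H)}$ is quasirandom. For $a=b=c=1$ this fails.*

### Previous work

Noel, Ranganathan and Simbaqueba [2] introduced forcing in nearly regular tournaments and settled it for tournaments on at most five vertices, using flag algebras. As noted in [1], the "only if" direction of part 1 also follows from a theorem of Bollobás and Häggkvist [3].

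The only proof of the whole theorem that I know is the one in [1]. It uses tournament limits and has four components.

- **Edges between the parts.** A Sidorenko-type inequality is combined with a three-function Hölder inequality, after a rotation that makes $a$ smallest (Lemma 9 and Theorem 10 there).
- **Edges inside the parts.** These need a separate induction and another Hölder inequality (Lemma 11).
- **Forcing.** This is deduced from the Chung–Graham characterization of quasirandom tournaments (Lemma 8).
- **Necessity.** The tournaments avoiding three small subtournaments are classified by case analysis, and those three are then excluded from explicit regular tournaments (Lemma 6 and Theorem 7).

### What is new

The contribution is a simpler proof. The first two components are replaced by two applications of one inequality, (1) below. Its right side is a linear combination of four quantities whose averages can be read off directly. No Hölder exponents have to be chosen, and nothing is divided by a neighbourhood size.

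Linearity also makes errors in the degrees simply add up, so limit theory is not needed. We obtain an estimate, (3), valid in every finite tournament, and forcing follows from it by Cauchy–Schwarz. Necessity is proved directly, without the classification. No cited result is used in the proof.

Several ideas are borrowed. From [1] I keep the passage to $C[a,b,c]$, the conditioning on one part, the symmetry of the count of two-edge paths, and the two regular tournaments in Section 6. The double use of Jensen's inequality in Section 2 goes back to Kővári, Sós and Turán [5]. Building transitive tournaments by adding one source at a time is standard; see for example [6]. Section 5 is the usual counting argument for quasirandomness [4]. In view of [3], I claim no priority for the argument of Section 6.

## 2. The lemma

Throughout, $\mathbb E$ is the average over independent, uniformly chosen elements of a finite set $V$, and $0^0=1$.

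**Lemma.** *Let $f,h\colon V\to[0,\infty)$ and $w\colon V^2\to[0,\infty)$. For integers $a,b\ge1$ put*
$$K_{a,b}=\mathbb E\ \prod_{i=1}^a f(x_i)\prod_{j=1}^b h(y_j)\prod_{i,j}w(x_i,y_j),$$
*and let $p=\mathbb Ef$, $q=\mathbb Eh$ and $u=K_{1,1}$. Then*
$$K_{a,b}\ \ge\ u+(a-1)(u-q)+(b-1)(u-p)+(a-1)(b-1)(u-pq).\tag{1}$$

*Proof.* Jensen's inequality gives $(\mathbb E\,m\varphi)^k\le(\mathbb E\,m)^{k-1}\,\mathbb E\,m\varphi^k$ for $m,\varphi\ge0$ and $k\ge1$. Apply it to
$$u=\mathbb E_y\,h(y)\Big[\mathbb E_x f(x)w(x,y)\Big]\quad\text{and}\quad K_{a,1}=\mathbb E_{x_1,\dots,x_a}\prod_i f(x_i)\Big[\mathbb E_y\,h(y)\prod_i w(x_i,y)\Big],$$
taking $\varphi$ to be the bracket. We get $u^a\le q^{a-1}K_{a,1}$ and $K_{a,1}^{\,b}\le p^{a(b-1)}K_{a,b}$. Hence
$$u^{ab}\le K_{a,b}\;q^{a-1}\,p^{b-1}\,(pq)^{(a-1)(b-1)}.$$
Counting each $pq$ as one factor, the right side has exactly $ab$ factors. The AM–GM inequality gives
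$$ab\,u\le K_{a,b}+(a-1)q+(b-1)p+(a-1)(b-1)pq,$$
which rearranges to (1). ∎

## 3. Notation

Let $T$ be a tournament with vertex set $V$. Put $U(x,y)=1$ if $x\to y$, $U(x,y)=-1$ if $y\to x$, and $U(x,x)=0$. From now on $w=1+U$. For an oriented graph $F$ define
$$\tau(F)=\mathbb E\prod_{ij\in E(F)}w(x_i,x_j).$$
When the $x_i$ are distinct, the product is $2^{e(F)}$ for a homomorphism and $0$ otherwise. So
$$\tau(F)=2^{e(F)}\,t(F,T)+O_F(1/|V|),$$
and we may compare $\tau(F)$ with $1$ instead of comparing $t(F,T)$ with $2^{-e(F)}$.

Since $U$ is antisymmetric,
$$\mathbb E\,w(x,y)g(x,y)=\mathbb E\,g(x,y)\qquad\text{for every symmetric function }g.\tag{2}$$

Finally, put
$$s(x)=\mathbb E_y\,U(x,y),\qquad r(x,y)=\mathbb E_z\,U(z,x)U(z,y),\qquad \varepsilon=\mathbb E|s|,\qquad\delta=\mathbb E\,r^2.$$
The function $r$ is symmetric, $|r|\le1$, and $0\le\mathbb E\,r=\mathbb E\,s^2\le\varepsilon$. The number $|V|s(x)$ is the out-degree of $x$ minus its in-degree, so $\varepsilon\to0$ along every nearly regular sequence.

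## 4. The lower bound

We show that in every tournament $T$, for all $a,b,c\ge1$,
$$\tau(T[a,b,c])\ \ge\ 1+(a+b-1)(c-1)\,\delta-O(\varepsilon),\tag{3}$$
where the implied constant depends only on $a,b,c$. This proves the "if" direction of part 1.

**Edges inside the parts.** Let $S$ be an independent set of $k+1\ge2$ vertices of an oriented graph, all with the same in-neighbours and the same out-neighbours. We claim that adding edges from one vertex of $S$ to the other $k$ does not decrease $\tau$.

Fix the images of the vertices outside $S$. The edges not meeting $S$ contribute a nonnegative constant. The edges between a vertex of $S$ with image $x$ and the outside contribute a factor $f(x)\ge0$, with the same $f$ for every vertex of $S$. Averaging over the images of $S$ gives $(\mathbb Ef)^{k+1}$ before the new edges are added, and $K_{1,k}$ with $h=f$ afterwards.

Both quantities are homogeneous of degree $k+1$ in $f$, so we may assume $\mathbb Ef=1$. Then $p=q=1$, and $u=1$ by (2). So (1) gives $K_{1,k}\ge1$, which proves the claim.

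The other $k$ vertices of $S$ are still independent and still have identical neighbourhoods. Repeating the operation therefore makes each part of $C[a,b,c]$ transitive, and
$$\tau(T[a,b,c])\ge\tau(C[a,b,c]).\tag{4}$$

**Edges between the parts.** Fix the images $Z=(z_1,\dots,z_c)$ of the part $C$, and apply the lemma with
$$f(x)=\prod_{k=1}^c w(z_k,x),\qquad h(y)=\prod_{k=1}^c w(y,z_k).$$
Now $p,q,u,K_{a,b}$ depend on $Z$, and $\mathbb E_Z K_{a,b}=\tau(C[a,b,c])$. The $z_k$ are independent, so expanding $w=1+U$ gives
$$\mathbb E_Z f(x)=(1-s(x))^c,\qquad \mathbb E_Z h(y)=(1+s(y))^c,$$
$$\mathbb E_Z f(x)h(y)=\big(1-r(x,y)-s(x)+s(y)\big)^c.$$
All terms are bounded, so dropping $s$ changes the averages over $x$ and $y$ by $O(\varepsilon)$. With $\beta=\mathbb E(1-r)^c$, we obtain
$$\mathbb E_Z\,p=1+O(\varepsilon),\qquad \mathbb E_Z\,q=1+O(\varepsilon),\qquad \mathbb E_Z\,pq=\beta+O(\varepsilon).$$
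By (2), we also have
$$\mathbb E_Z\,u=\mathbb E\,w(x,y)(1-r(x,y))^c+O(\varepsilon)=\beta+O(\varepsilon).\tag{5}$$
Average (1) over $Z$. Its last term contributes only $O(\varepsilon)$, so
$$\tau(C[a,b,c])\ge1+(a+b-1)(\beta-1)-O(\varepsilon).\tag{6}$$

Since $r\le1$, Bernoulli's inequality gives
$$(1-r)^c\ge(1-r)\big(1-(c-1)r\big)=1-cr+(c-1)r^2.$$
Thus $\beta-1\ge(c-1)\delta-c\varepsilon$. Together with (4) and (6), this proves (3). ∎

## 5. Forcing

Suppose that $a,b,c$ are not all $1$. Rotating the parts, we may assume $c\ge2$. If $\tau(T[a,b,c])\to1$ along a nearly regular sequence, then $\delta\to0$ by (3). It remains to show that $\delta\to0$ implies quasirandomness.

For $\varphi,\psi\colon V\to[0,1]$, the Cauchy–Schwarz inequality gives
$$\big(\mathbb E\,\varphi(z)U(z,x)\psi(x)\big)^2\le\mathbb E_z\big(\mathbb E_x\,U(z,x)\psi(x)\big)^2=\mathbb E\,\psi(x)\psi(y)r(x,y)\le\delta^{1/2}.$$

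Let $ij$ be an edge of an oriented graph $F$. Then $\tau(F)-\tau(F-ij)$ is the average of $U(x_i,x_j)$ times the product of $w$ over the other edges. No other edge joins $i$ and $j$. So, once all variables except $x_i,x_j$ are fixed, that product has the form $2^{e(F)-1}\varphi(x_i)\psi(x_j)$ with $\varphi,\psi$ as above. Hence
$$|\tau(F)-\tau(F-ij)|\le2^{e(F)-1}\delta^{1/4}.$$
Deleting the edges one at a time gives $|\tau(F)-1|\le2^{e(F)}\delta^{1/4}\to0$. The sequence is therefore quasirandom. ∎

## 6. Necessity, and the cyclic triangle

Consider two sequences of tournaments.

- $R_m$ has vertex set $\mathbb Z_{2m+1}$, with $x\to y$ if $y-x\in\{1,\dots,m\}$.
- $D_m$ has vertex set $\mathbb Z_3^m$, with $x\to y$ if the first nonzero coordinate of $y-x$ is $1$.

Both are regular, because translations are automorphisms. Let $H$ be a non-transitive tournament that satisfies the lower bound in part 1. A homomorphism between tournaments is an embedding, so for large $m$ both $R_m$ and $D_m$ contain a copy of $H$.

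Each in- or out-neighbourhood in $R_m$ consists of $m$ consecutive residues, and so is transitive. Hence every in- or out-neighbourhood in $H$ is transitive.

Now take a copy of $H$ in $D_m$, and consider the first coordinate on which its vertices do not all agree. The value of this coordinate splits $V(H)$ into classes $V_0,V_1,V_2$, at least two of them nonempty. All edges between the classes follow the pattern $V_0\to V_1\to V_2\to V_0$.

Each class lies in the in- or out-neighbourhood of a vertex of another class, so it is transitive. No class is empty, since otherwise $H$ would be transitive. Thus $H\cong T[|V_0|,|V_1|,|V_2|]$, which completes part 1.

Finally, (5) with $c=1$ says that
$$\tau(T[1,1,1])=1-\mathbb E\,r+O(\varepsilon)=1+O(\varepsilon).$$
So the density of the cyclic triangle tends to $1/8$ along $(R_m)$. This sequence is not quasirandom, because no $R_m$ contains a vertex dominating a cyclic triangle. This completes part 2 and the proof of the theorem. ∎
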